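# All hyperbolic calorons: a classification for arbitrary period, charge and holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sibner, Sibner and Yang constructed a $2N$-parameter family of rotationally symmetric $SU(2)$ calorons of charge $N$ on $\mathbb H^3\times S^1$. We classify all finite-action $U(n)$ and $SU(n)$ calorons on this space, for every period, with no symmetry or decay assumption. They correspond bijectively to holomorphic spheres in flag manifolds of the loop group. In particular, the $SU(2)$ calorons of charge $N$ and trivial holonomy form a connected manifold of dimension $8N-3$. The proof also covers $\mathbb R^3\times S^1$ with arbitrary symmetry breaking, and it gives every hyperbolic caloron a zero-curvature limit.

## 1. Introduction

For $c\ge0$, let $X_c$ be the complete simply connected 3-manifold of curvature $-c^2$, identified with $\mathbb R^3$ by normal coordinates at a point $o$. Put $M=X_c\times\mathbb R/2\pi\mathbb Z$, with metric
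$$g_M=d\theta^2+dr^2+\Xi(r)^2g_{S^2},\qquad \Xi(r)=c^{-1}\sinh cr\quad(\Xi=r\text{ if }c=0).$$
After rescaling, the parameters $S,\beta$ of [H, SSY] correspond to $c=\beta/(\pi S)$.

A **caloron** is a smooth anti-self-dual (ASD) $U(n)$ connection on $M$ with finite **charge**
$$Q(A)=\frac1{8\pi^2}\int_M\operatorname{tr}F_A\wedge F_A=\frac1{8\pi^2}\|F_A\|_{L^2}^2 .$$
Complex vector bundles on $M$ are trivial, so we regard $A$ as a 1-form. The reflection $\theta\mapsto-\theta$ exchanges ASD and self-dual connections. The action in the normalization of [SSY] is $2\pi^2Q$.

### Previous results

For $c=1$, $M$ is conformal to $S^4\setminus S^2$, so instantons on $S^4$ give calorons (Garland–Murray [GM]). Those instantons correspond to holomorphic spheres in the loop group (Atiyah [A], Donaldson [D1]; Jarvis–Norbury [JN] gave a direct proof).

For general $c>0$, the existence theorems I know of concern symmetric $SU(2)$ solutions.

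* Harland [H] found $SO(3)$-invariant calorons of charge 1. He asked about nontrivial holonomy and about zero-curvature limits.
* Sibner–Sibner [SS] constructed monopoles of arbitrary mass, hence circle-invariant calorons with nontrivial holonomy.
* Sibner–Sibner–Yang [SSY] constructed a $2N$-parameter family of $SO(3)$-invariant calorons of each charge $N$, with trivial holonomy. Related explicit vortices appear in [CD].

For $c=0$, Norbury [N] constructed calorons from holomorphic spheres and conjectured that all calorons arise in this way. For holonomy with distinct eigenvalues, much more is known in this flat case; see [CH, CLS, FoR].

### New results

Let $\alpha=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$ with $1>\alpha_1\ge\dots\ge\alpha_n\ge0$. Its distinct entries $a_1>\dots>a_m$ define a block decomposition of matrices. Let $K\subset U(n)$ be the block diagonal subgroup.

Write $LG$ for the group of smooth loops in $G$, and identify $S^1$ with the boundary of the unit disc $D$ by $w=e^{-i\theta}$. Let $\mathcal P\subset LGL_n(\mathbb C)$ consist of the loops that extend to holomorphic maps $p:D\to GL_n(\mathbb C)$ with $p(0)$ block upper triangular. The flag manifold is
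$$\mathrm{Fl}_\alpha=LGL_n(\mathbb C)/\mathcal P=LU(n)/K .$$

A map $f:\mathbb P^1\to \mathrm{Fl}_\alpha$ is holomorphic if it has smooth local lifts $\gamma_a:U_a\times S^1\to GL_n(\mathbb C)$ that are holomorphic in $z\in U_a$. Let $\mathrm{Hol}_\alpha$ be the space of these maps; convergence in it means $C^\infty_{\rm loc}$ convergence of suitable lifts. Let $\mathrm{Hol}^*_\alpha$ be the subspace where $f(\infty)$ is the identity coset.

Such an $f$ defines a holomorphic bundle $\mathcal E$ on $\mathbb P^1\times\bar D$, with local frames related by $\sigma_b=\sigma_a\gamma_a^{-1}\gamma_b$. The bundle has a global frame $\sigma_\partial=\sigma_a\gamma_a^{-1}$ on $|w|=1$, and a flag of subbundles on $w=0$. Let $d_j$ be the degree of the graded piece belonging to $a_j$. Extend $\mathcal E$ topologically to $\mathbb P^1\times\mathbb P^1$ using $\sigma_\partial$, and let $N$ be the second Chern number of the extension.

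Let $\mathcal G=C^\infty(M,U(n))$, and let $\mathcal G_0$ be the subgroup of elements equal to $1$ on the circle $\Gamma=\{o\}\times S^1$. Thus $\mathcal G/\mathcal G_0=LU(n)$.

**Theorem 1.** *Let $c\ge0$ and $n\ge1$.*

*(a) For every caloron there is a unique $\alpha$ such that the conjugacy class of the holonomy around $\{x\}\times S^1$ tends to that of $e^{2\pi i\alpha}$ as $x\to\infty$. Let $\mathcal A(c,\alpha)$ denote the set of calorons with this limit.*

*(b) For every $\alpha$ there is an $LU(n)$-equivariant bijection*
$$\mathcal A(c,\alpha)/\mathcal G_0\longrightarrow \mathrm{Hol}_\alpha,\qquad A\mapsto f_A .$$
*Hence $\mathcal A(c,\alpha)/\mathcal G\cong\mathrm{Hol}_\alpha/LU(n)=\mathrm{Hol}_\alpha^*/K$.*

*(c) In terms of the invariants of $f_A$, the charge is $Q(A)=N-\sum_ja_jd_j$.*

**Theorem 2.** *Give connections modulo $\mathcal G$ the quotient $C^\infty_{\rm loc}$ topology. For fixed $c$, $\alpha$ and charge, the map $[A]\mapsto[f_A]$ is a homeomorphism onto its image. The class $[A_{c,f}]$ corresponding to $f$ depends continuously on $(c,f)\in[0,\infty)\times\mathrm{Hol}_\alpha$.*

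**Corollary 3.** *The following hold for every period and curvature.*

*(i) $SU(n)$ calorons with trivial holonomy have integer charge. Their moduli space in charge $N$ is homeomorphic to that of charge $N$ instantons on $S^4$. For $SU(2)$ and $N\ge1$, it is a connected manifold of dimension $8N-3$.*

*(ii) The non-flat $SU(2)$ calorons with holonomy eigenvalues $e^{\pm2\pi ia}$, $0<a<\frac12$, form one nonempty connected manifold for each pair of nonnegative integers $(k_0,k_1)\neq(0,0)$. Its dimension is $4(k_0+k_1)-1$, and its charge is $2ak_0+(1-2a)k_1$.*

*(iii) Every hyperbolic caloron belongs to a continuous family $A_{c,f}$, of constant charge and holonomy, that converges modulo gauge to a Euclidean caloron as $c\to0$. Every Euclidean caloron is such a limit.*

Part (i) replaces the $2N$ parameters of [SSY] by $8N-3$ and shows that there are no other solutions with that charge and holonomy. Parts (ii) and (iii) answer Harland's questions. For $c=0$ and unitary groups, Theorem 1 shows that every caloron comes from a holomorphic sphere, as Norbury conjectured.

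The map $f_A$ is the loop group version of Jarvis's radial scattering map [J]. The strategy of deforming an explicit Hermitian metric follows [J, JN, N]. The main new step is Proposition 7, which constructs $f_A$ from finite action alone, without establishing a rate of curvature decay.

## 2. Preliminaries

Polar coordinates give a smooth map $Y=\mathbb P^1\times[0,\infty)\times S^1\to M$. Put $\tau=r+i\theta$ and $w=e^{-\tau}$, so that $Y=\mathbb P^1\times(\bar D\setminus0)$. Its interior $M\setminus\Gamma$ carries the Kähler metric
$$g_Y=\Xi^{-2}g_M=g_{S^2}+\Xi^{-2}(dr^2+d\theta^2).$$
We use the complex orientation. A unitary connection is then ASD exactly when it is the Chern connection of a holomorphic bundle and $\Lambda F=0$. Here $\Lambda$ is contraction with the Kähler form.

We use the following standard results.

* **Uhlenbeck's theorems** [DK, §§2.3, 4.4]. On a 4-ball, a connection with small $L^2$ curvature has a Coulomb gauge with $\|A\|_{W^{1,2}}\le C\|F\|_{L^2}$. An ASD connection in such a gauge is smooth, with interior estimates. ASD connections whose energy does not concentrate subconverge smoothly modulo gauge.
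* **The Dirichlet problem** [D2]. On a holomorphic bundle over a compact connected Kähler manifold with nonempty boundary, each smooth boundary metric extends uniquely to a smooth metric with $\Lambda F=0$.
* **The Bando–Siu estimate** [BS, Prop. 1; JW, Thm. C.1]. For a metric with $\Lambda F=0$ and matrix $H$ in a holomorphic frame, bounds on $H^{\pm1}$ give interior bounds on all derivatives.
* **Iwasawa factorization** [PS, Thm. 8.1.1, followed by Gram–Schmidt at $w=0$]. Every $\gamma\in LGL_n(\mathbb C)$ factors as $\gamma=kp$, with $k\in LU(n)$ and $p\in\mathcal P$ depending smoothly on $\gamma$.

We also use the following fact.

$(*)$ *A continuous map $q:\bar D\to GL_n(\mathbb C)$ that is holomorphic in $D$ and unitary on $\partial D$ is constant.*

Indeed, the maximum principle gives $\|q^{\pm1}\|\le1$ in operator norm. So $q^{-1}=q^*$ is both holomorphic and antiholomorphic. In particular, $LU(n)\cap\mathcal P=K$.

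On functions of $r$, the Laplacian of $g_Y$ is $\Delta=\Xi^2\partial_r^2$. Define
$$u(r)=\int_0^\infty\frac{\min(r,\rho)\min(\rho,1)}{\Xi(\rho)^2}\,d\rho .$$
Then $\Delta u=-\min(r,1)$. Since $\Xi(\rho)\ge\rho$,
$$u\le r(2-\log r)\quad(r\le1),\qquad u\le2+\log r\quad(r\ge1).\tag{1}$$

**Lemma 4.** *Let $G$ be a holomorphic isomorphism between Hermitian holomorphic bundles over $\{r_1<r<r_2\}\subset Y$, where $0\le r_1<r_2\le\infty$. Suppose their curvatures satisfy $|\Lambda F|+|\Lambda F'|\le L\min(r,1)$. Suppose also that, uniformly, $\|G\|\to1$ at each finite end and $\log\|G\|\le o(r)$ at an infinite end. Then $\log\|G\|\le C_0Lu$, with $C_0$ universal.*

*Proof.* At a point $y$, choose a unit vector $v$ and a unit covector $\xi$ with $\xi(Gv)=\|G\|$. Extend them to local holomorphic sections whose covariant derivatives vanish at $y$. The function
$$\log|\xi(Gv)|-\log|v|-\log|\xi|$$
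is at most $\log\|G\|$, with equality at $y$. Its first term is pluriharmonic, so its Laplacian at $y$ is at least $-C_0(|\Lambda F|+|\Lambda F'|)$.

Thus, for $\epsilon>0$, the function $\log\|G\|-(C_0L+\epsilon)u-\epsilon r$ has no interior maximum. By the conditions at the ends, it is nonpositive. Let $\epsilon\to0$. ∎

**Lemma 5.** *(a) Let $b(z,\cdot)$ be a smooth matrix function with parameters in a compact manifold, possibly with boundary. Near any $z_0$, the equation $\partial_{\bar z}q=-bq$ has a smooth invertible solution. It is holomorphic in any parameter in which $b$ is holomorphic.*

*(b) An integrable $\bar\partial$-operator on a bundle over $U\times\bar D$, smooth up to the boundary, has a holomorphic frame near each $\{z_0\}\times\bar D$ that is smooth up to the boundary.*

*Proof.* We follow [DK, §2.2.2]. For (a), cut $b$ off to a small disc. Solve $q=1-\mathcal C(bq)$ by a Neumann series, where $\mathcal C$ is the Cauchy transform, and apply elliptic regularity.

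For (b), extend the $\bar w$-component of the operator smoothly to a larger disc, and trivialize it holomorphically at $z=z_0$. Its coefficient is then small for $z$ near $z_0$. The same Neumann series, now in $w$, gives a smooth frame holomorphic in $w$. By integrability, the $\bar z$-coefficient in this frame is holomorphic in $w$. Apply (a). ∎

## 3. From calorons to holomorphic spheres

### 3.1. The asymptotic holonomy

Let $A$ be a caloron and put $\mu(x)=\max_\theta|F_A(x,\theta)|_{g_M}$. Since $M$ is homogeneous, Uhlenbeck's estimate gives, outside a compact set,
$$\mu(x)^2\le C\int_{B_1(x)\times S^1}|F_A|^2 .$$
Therefore
$$\mu\in L^2(X_c),\qquad \mu(x)\to0\quad\text{as }x\to\infty.\tag{2}$$

Also $\operatorname{tr}F_A=0$. Indeed, this form is closed and ASD, hence $L^2$ harmonic. By Fourier expansion it is independent of $\theta$. Its components are then $L^2$ harmonic forms on $\mathbb R^3$ or $\mathbb H^3$, and these vanish (see [Do] for $\mathbb H^3$).

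**Lemma 6.** *If $t$ is a smooth function on $X_c$ with $dt\in L^2$, then $\|t-t_\infty\|_{L^6}\le C\|dt\|_{L^2}$ for some constant $t_\infty$.*

*Proof.* By Cauchy–Schwarz along rays, $t(r,\cdot)$ has a limit $t_\infty$ in $L^2(S^2)$, and
$$\|t(r,\cdot)-t_\infty\|^2_{L^2(S^2)}=o(1)\int_r^\infty\Xi^{-2}.$$
The limit is constant because $\int\|d_{S^2}t(r,\cdot)\|_{L^2(S^2)}^2\,dr<\infty$.

Let $\chi_R$ be a linear cutoff on $[R,R+1]$ if $c>0$, and on $[R,2R]$ if $c=0$. The estimate gives $\|(t-t_\infty)d\chi_R\|_{L^2}\to0$. Apply the Sobolev inequality to $\chi_R(t-t_\infty)$ and let $R\to\infty$. ∎

Let $P(x)$ be the holonomy around $\{x\}\times S^1$, based at $\theta=0$. The variation formula for holonomy gives $|d\operatorname{tr}P^k|\le C\mu$ for $1\le k\le n$. By (2) and Lemma 6, each $\operatorname{tr}P^k$ is a constant plus a Lipschitz $L^6$ function. It therefore tends to that constant at infinity. These traces determine the conjugacy class, which proves Theorem 1(a).

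### 3.2. Adapted frames

Let $A\in\mathcal A(c,\alpha)$, pulled back to $Y$. Call a holomorphic frame $\sigma$ over $U\times(\bar D\setminus0)$ **adapted** if it is smooth up to $r=0$ and its matrix in a unitary gauge satisfies
$$\log\big\|(\sigma e^{r\alpha})^{\pm1}\big\|=o(r)\qquad(r\to\infty),\tag{3}$$
uniformly in $\theta$ and locally uniformly in $z$.

**Proposition 7.** *Every $z_0\in\mathbb P^1$ has a neighbourhood $U$ over which an adapted frame exists.*

*Proof.* Let $U$ be a small coordinate disc about $z_0$. Fix $\epsilon_0>0$, small in terms of $\alpha$ and $n$ only.

**Step 1: a gauge at infinity.** For $r_0$ large, the eigenvalues of $P$ on $U\times[r_0,\infty)$ cluster near the distinct numbers $e^{2\pi ia_j}$. Choose unitary frames of the corresponding spectral subbundles. In these frames $P=e^{2\pi i(\alpha+\phi)}$, where $\phi(z,r)$ is smooth, Hermitian and block diagonal, and tends uniformly to zero. Parallel transport the frames in $\theta$ and multiply by $e^{-i\theta(\alpha+\phi)}$. This gives a periodic gauge with
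$$A_\theta=-i(\alpha+\phi).$$

For a matrix function $\xi(\theta)$, let $\xi^\flat$ be the block diagonal part of its mean, and put $\xi^\perp=\xi-\xi^\flat$. For $v=\partial_r$ or $\partial_{\bar z}$,
$$F(v,\partial_\theta)^\perp=-\big(\partial_\theta-i\operatorname{ad}(\alpha+\phi)\big)A_v^\perp .$$
Since $|\alpha_i-\alpha_j|<1$, the operator $\partial_\theta-i\operatorname{ad}\alpha$ has a bounded inverse on $\{\xi\in C^0:\xi^\flat=0\}$. Hence, for $r_0$ large,
$$\sup_\theta|A_r^\perp|\le C\mu,\qquad\sup_\theta|A_{\bar z}^\perp|\le C\,\Xi\mu .\tag{4}$$
Solving an ODE in $r$, we make $A_r^\flat=0$ by a $K$-valued gauge transformation independent of $\theta$. This preserves (4) and the form of $A_\theta$.

Holomorphic sections are those annihilated by the two commuting operators
$$\partial_r+T+V,\qquad D_{\bar z}=\partial_{\bar z}+b,$$
where $T=i\partial_\theta+\alpha$, $V=A_r+\phi$ and $b=A_{\bar z}$. By (2) and (4),
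$$V\to0\text{ uniformly},\qquad\int_{r_0}^\infty\!\!\int_U\sup_\theta|b^\perp|^2\,d^2z\,dr<\infty.\tag{5}$$
Since $\operatorname{tr}F=0$, the function $\det P$ is constant, so $\operatorname{tr}\phi=0$. Then $\partial_\theta\operatorname{tr}A_r=0$, so $\operatorname{tr}A_r=\operatorname{tr}A_r^\flat=0$. Thus $\operatorname{tr}V=0$. Increase $r_0$ until $\sup|V|<\epsilon_0/2$.

By Lemma 5(a), solve $\partial_{\bar z}q=-b(z,r_0,\theta)q$ near $z_0$, normalized by $q(z_0,\theta)=1$. Change the frame by $1+\chi(r)(q-1)$, where $\chi(r_0)=1$ and $\chi=0$ for $r\ge r_0+1$. This change, together with its $r$ and $\theta$ derivatives, tends to the identity map as $z\to z_0$. After shrinking $U$, we therefore have
$$\sup|V|<\epsilon_0,\qquad b|_{r=r_0}=0.\tag{6}$$
Nothing has changed for $r\ge r_0+1$.

**Step 2: solving along the discs.** The operator $T$ is self-adjoint on $\mathcal H=L^2(S^1,\mathbb C^n)$, with spectrum $\bigcup_j(\alpha_j+\mathbb Z)$. Let $2\delta$ be the least gap between distinct eigenvalues.

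Fix $i$ and put $\lambda=\alpha_i-\delta$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections onto the eigenvalues above and below $\lambda$. For continuous $\psi:[r_0,R]\to\mathcal H$, put
$$\|\psi\|_\lambda=\sup_r e^{\lambda(r-r_0)}|\psi(r)|_{\mathcal H}.$$
Checking each Fourier mode shows that the distributional equation $(\partial_r+T+V)\psi=0$, with data $v_+=\Pi_+\psi(r_0)$ and $v_-=\Pi_-\psi(R)$, is equivalent to
$$\psi(r)=e^{(r_0-r)T}v_++e^{(R-r)T}v_--\int_{r_0}^re^{(\rho-r)T}\Pi_+V\psi\,d\rho+\int_r^Re^{(\rho-r)T}\Pi_-V\psi\,d\rho .\tag{7}$$
The integral operator has norm at most $2\epsilon_0/\delta\le\frac12$. So (7) has a unique solution, and
$$\|\psi\|_\lambda\le2\big(|v_+|+e^{\lambda(R-r_0)}|v_-|\big).\tag{8}$$
The same holds for $R=\infty$ among functions of finite norm, with $v_-$ omitted.

Let $\psi_i^R$ be the solution with $v_-=0$ and $v_+=\mathbf e_i$, the constant $i$-th basis vector. Write $\psi_i=\psi_i^\infty$.

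Given $\lambda'\in(\lambda,\alpha_i)$, restart (7) at a large $r_1$. Since $V\to0$, the integral operator on $[r_1,\infty)$ is a contraction for both the $\lambda$-norm and the $\lambda'$-norm. Hence $\|\psi_i\|_{\lambda'}$ is bounded uniformly in $z$. In other words,
$$|\psi_i(r)|_{\mathcal H}\le e^{-\alpha_ir+o(r)}.\tag{9}$$
Applying (8) to $\psi_i-\psi_i^R$ on $[r_0,R]$ now gives $\|\psi_i-\psi_i^R\|_\lambda\to0$ as $R\to\infty$, uniformly in $z$.

**Step 3: holomorphic dependence on $z$.** For finite $R$, the solution $\psi_i^R$ depends smoothly on $z$, with values in $C([r_0,R],\mathcal H)$. Because the two operators commute, $D_{\bar z}\psi_i^R$ also solves $(\partial_r+T+V)\psi=0$.

By (6), its datum at $r_0$ is $\partial_{\bar z}\mathbf e_i=0$. Since $b^\flat$ commutes with $T$ and $\Pi_-\psi_i^R(R)=0$, its datum at $R$ is $\Pi_-b^\perp\psi_i^R(R)$. Thus (8) gives
$$\|D_{\bar z}\psi_i^R\|_\lambda\le C\sup_\theta|b^\perp(z,R,\theta)| .$$
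By (5), the right side tends to zero in $L^2(U)$ along some sequence $R\to\infty$. Hence $D_{\bar z}\psi_i=0$ in distributions. By elliptic regularity, $\psi_i$ is a smooth holomorphic section on $r>r_0$.

**Step 4: the sections form a frame.** Interior estimates for the Cauchy–Riemann operator, with the bounded zeroth-order term $\alpha+V$, make (9) a pointwise bound.

The difference $\psi_i-e^{-\alpha_i(r-r_0)}\mathbf e_i$ has $\lambda$-norm $O(\epsilon_0)$ by (7), and its image under $\partial_r+T+V$ is pointwise $O(\epsilon_0)$. The same interior estimates show that it is pointwise $O(\epsilon_0)$ on $r=r_0+2$.

Put $S=(\psi_1,\dots,\psi_n)$ and $J=\det(Se^{(r-r_0)\alpha})$. For $r>r_0+1$ we have $\operatorname{tr}V=0$, so $J$ is holomorphic in $w$. By (9), $|J|\le |w|^{-o(1)}$, so $J$ extends across $w=0$. For small $\epsilon_0$, we have $|J-1|\le\frac12$ on $r=r_0+2$. By the maximum principle, this holds for all $r\ge r_0+2$. Cramer's rule and (9) now show that $S$ is a frame there and satisfies (3).

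Extend the bundle across $w=0$ by declaring $S$ to be a holomorphic frame. After shrinking $U$, Lemma 5(b) gives a holomorphic frame $\sigma$ on $U\times\bar D$. Near $w=0$ write $\sigma=Sq$. Multiplying $\sigma$ by $q(z,0)^{-1}$, we may assume $q(z,0)=1$. Then $e^{-r\alpha}q^{\pm1}e^{r\alpha}$ is bounded, so $\sigma$ is adapted. ∎

### 3.3. The map $f_A$ and its injectivity

Suppose that $\sigma$ and $\sigma q$ are holomorphic frames satisfying (3). Then $|q_{ij}|\le|w|^{\alpha_j-\alpha_i-o(1)}$, and the same bound holds for $q^{-1}$. Since $\alpha_j-\alpha_i>-1$,
$$q^{\pm1}\text{ extend holomorphically to }w=0\text{ and are block upper triangular there.}\tag{10}$$

The pulled-back form $A$ vanishes along the spheres in $\{r=0\}$. So the boundary value $\gamma=\sigma|_{r=0}$ of an adapted frame is holomorphic in $z$. By (10),
$$f_A(z)=\gamma(z,\cdot)\,\mathcal P$$
is a well-defined element of $\mathrm{Hol}_\alpha$. For $g\in\mathcal G$ we have $f_{g\cdot A}=g|_\Gamma\,f_A$.

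Suppose $f_A=f_{A'}$. Multiplying by holomorphic families in $\mathcal P$, we can choose local adapted frames $\sigma,\sigma'$ for $A,A'$ with equal boundary values. Transition matrices are determined by their boundary values, so the maps $G=\sigma'\sigma^{-1}$ patch together to a holomorphic isomorphism on $Y$.

We have $G=1$ at $r=0$ and $\log\|G^{\pm1}\|=o(r)$. Lemma 4 with $L=0$ gives $\|G^{\pm1}\|\le1$. So $G$ is unitary and intertwines the Chern connections. It extends continuously by $1$ across $\Gamma$, and the equation $dG=GA-A'G$ makes the extension smooth. Thus $G\in\mathcal G_0$, which proves injectivity in Theorem 1(b).

## 4. From holomorphic spheres to calorons

Fix $f\in\mathrm{Hol}_\alpha$, with its bundle $\mathcal E$.

### 4.1. A model metric

Factor a local lift as $\gamma_a=kp$ and put $\tilde\sigma=\sigma_ap^{-1}$. By $(*)$, these frames differ on overlaps by $K$-valued functions of $z$. We may therefore define a metric $h_0$ over $Y$ by declaring $\tilde\sigma e^{r\alpha}$ to be unitary. The boundary frame $\sigma_\partial$ is unitary for $h_0$.

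We have $\bar\partial\tilde\sigma=\tilde\sigma\,\eta\,d\bar z$, where
$$\eta=p\,\partial_{\bar z}(p^{-1})=\sum_{l\ge0}\eta^l(z)w^l$$
and $\eta^0$ is block upper triangular. Put $\hat\eta=e^{-r\alpha}\eta e^{r\alpha}$, so that
$$\hat\eta_{ij}=\sum_l\eta^l_{ij}\,e^{-(l+\alpha_i-\alpha_j)r}e^{-il\theta}.$$
Every number $l+\alpha_i-\alpha_j$ that occurs is nonnegative. Thus $\hat\eta$ and its derivatives are bounded, and $\xi=\partial_r\hat\eta$ decays exponentially.

In the unitary frame, the Chern connection and its curvature are
$$A_0=-i\alpha\,d\theta+\hat\eta\,d\bar z-\hat\eta^*dz,$$
$$F_0=\xi\,d\tau\wedge d\bar z-\xi^*d\bar\tau\wedge dz+\Phi\,dz\wedge d\bar z,\qquad\Phi=\partial_z\hat\eta+\partial_{\bar z}\hat\eta^*+[\hat\eta,\hat\eta^*].$$
We have $\Phi=0$ at $r=0$, because $\sigma_\partial$ is unitary and holomorphic along each boundary sphere. Hence
$$|\Lambda F_0|\le C\min(r,1),\qquad |F_0|_{g_Y}\le Cr\quad(r\le1).\tag{11}$$

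**Lemma 8.** $\displaystyle\frac1{8\pi^2}\int_Y\operatorname{tr}F_0\wedge F_0=N-\sum_ja_jd_j$.

*Proof.* Write $d^2z=\frac i2dz\wedge d\bar z$. Then $\operatorname{tr}F_0\wedge F_0=8\operatorname{tr}(\xi\xi^*)\,dr\,d\theta\,d^2z$. Integrating in $r$ and $\theta$, the left side becomes
$$\frac1\pi\int_{\mathbb P^1}\sum_{l,i,j}(l+\alpha_i-\alpha_j)\,|\eta^l_{ij}|^2\,d^2z.\tag{12}$$

The terms with coefficient $l$ give the same Chern–Weil integral for the metric in which $\tilde\sigma$ itself is unitary. That metric is smooth across $w=0$. In the frame $\sigma_\partial$, its connection on the boundary has only a $d\theta$ component. Extend it over $|w|\ge1$ with only a $d\theta$ component, vanishing near $w=\infty$. The extension has $F\wedge F=0$. Also $c_1^2=0$, because the bundle is trivial on the boundary spheres. So these terms contribute $N$.

The sum $\sum(\alpha_i-\alpha_j)|\eta^l_{ij}|^2$ is the mean of $\operatorname{tr}(\alpha[\eta,\eta^*])$ over $|w|=1$. Since $\Phi=0$ there, it equals
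$$-\operatorname{tr}\alpha\big(\partial_z\eta^\flat+\partial_{\bar z}\eta^{\flat*}\big),$$
where $\eta^\flat$ is the block diagonal part of $\eta^0$. The Chern connection of the graded bundle on $w=0$ is $\eta^\flat d\bar z-\eta^{\flat*}dz$. By Chern–Weil, these terms contribute $-\sum a_jd_j$. ∎

### 4.2. Solving the equation away from $\Gamma$

On $\{1/R\le r\le R\}$, let $h_R=h_0e^{s_R}$ solve $\Lambda F=0$ with boundary value $h_0$. Apply Lemma 4 to the identity map between $h_0$ and $h_R$, in both directions. By (11), this gives $|s_R|\le Cu$, uniformly in $R$. By the Bando–Siu estimate, a subsequence converges smoothly on compact subsets of $M\setminus\Gamma$ to a metric $h=h_0e^s$ with
$$\Lambda F_h=0,\qquad |s|\le Cu.\tag{13}$$

We need derivative estimates near $r=0$. About a point $\tau_1$ with $r_1=\operatorname{Re}\tau_1$ small, use the coordinates $z$ and $\tau'=(\tau-\tau_1)/r_1$, with $|\tau'|<\frac12$. In these coordinates $g_Y$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives.

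Let $H,H_0$ be the matrices of $h,h_0$ in a frame $\sigma_a$. They have uniform interior bounds on all derivatives, using Bando–Siu for $H$. The matrix $H$ satisfies
$$g_Y^{j\bar k}\big(\partial_j\partial_{\bar k}H-\partial_{\bar k}H\,H^{-1}\partial_jH\big)=0.$$
The matrix $H_0$ satisfies the same equation with an error that is $O(r_1)$ in every $C^k$ norm, because $\Phi$ is smooth and vanishes at $r=0$.

Subtracting gives a linear elliptic system for $H-H_0$, with scalar principal part and uniformly smooth coefficients. The Schauder estimates, together with (1), (11) and (13), give
$$|s|+|\nabla s|_{g_Y}+|F_h|_{g_Y}\le Cr\log(1/r)\qquad(r\le\tfrac12).\tag{14}$$

### 4.3. The charge

Let $E(r)\,dr$ and $E_0(r)\,dr$ be the push-forwards of $\operatorname{tr}F_h\wedge F_h$ and $\operatorname{tr}F_0\wedge F_0$ under $r$. Both densities are nonnegative, and $E_0$ decays exponentially. We show that
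$$\int_0^\infty E\,dr=\int_0^\infty E_0\,dr.\tag{15}$$

We use Donaldson's functional on the spheres $\mathbb P^1\times\{w\}$. Let $F_t$ be the curvature of $h_0e^{ts}$, and let $\partial^{(t)}$ be the $(1,0)$ part of its Chern connection. Then $\dot F_t=\bar\partial\partial^{(t)}s$. The Bianchi identity gives
$$\operatorname{tr}F_h\wedge F_h-\operatorname{tr}F_0\wedge F_0=2i\partial\bar\partial\int_0^1i\operatorname{tr}(sF_t)\,dt .$$
Define
$$\Psi(r)=\int_0^{2\pi}\!\!\int_0^1\!\!\int_{\mathbb P^1\times\{w\}}i\operatorname{tr}(sF_t)\,dt\,d\theta .$$
Integrating the preceding identity over the spheres and over $\theta$ gives $\Psi''=E-E_0$.

On each sphere, integration by parts gives
$$\frac d{dt}\int i\operatorname{tr}(sF_t)=\int i\operatorname{tr}(\partial^{(t)}s\wedge\bar\partial s)\ge0 .$$
Combining this with (11), (13) and (14), we obtain
$$\Psi\ge-Cu,\qquad\Psi=O(r^2\log^2r)\quad(r\to0).\tag{16}$$

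Put $W(r)=\int_0^\infty\min(r,\rho)E_0(\rho)\,d\rho$. This function is bounded and nonnegative, with $W''=-E_0$ and $W'(0)=\int E_0$. Define $\Psi_R$ from $h_R$ as $\Psi$ was defined from $h$. Since $h_R$ is ASD, $\Psi_R-W$ is convex. It is nonpositive at $1/R$ and $R$, hence throughout $[1/R,R]$.

In the limit, $\Psi-W$ is convex and nonpositive. By (1) and (16), it is $O(\log r)$ at infinity, so its slope tends to $0$ there. By (16), its slope at $0$ is $-\int E_0$. Since $(\Psi-W)''=E$, this proves (15).

### 4.4. Extending across $\Gamma$

Extend $\sigma_\partial$ to a frame $\sigma_0$ on $Y$ by radial $A_0$-parallel transport. In this frame, $A_0$ is smooth on $Y$ and its spherical components vanish at $r=0$. So $|A_0|_{g_M}$ is bounded near $\Gamma$.

Let $A$ be the Chern connection of $h$ in the unitary frame $\sigma_0e^{-s/2}$. By (14),
$$|A|_{g_M}\le C\log(1/r),\qquad|F_A|_{g_M}\le Cr^{-1}\log(1/r)\qquad(r\le\tfrac12).\tag{17}$$
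Thus $A\in L^p_{\rm loc}(M)$ for all $p<\infty$, and $F_A\in L^2_{\rm loc}(M)$. The identity $dA=F_A-A\wedge A$ holds in distributions across $\Gamma$, because a cutoff at radius $\rho$ produces an error $O(\rho^2\log(1/\rho))$.

Mollify $A$ on a small ball centred on $\Gamma$. The mollifications converge in $L^4$, and their curvatures converge in $L^2$ and have small norm. Put them in Uhlenbeck's Coulomb gauge. The gauge transformations are bounded in $W^{1,4}$, by the identity
$$dg=gA-(g\cdot A)g.\tag{18}$$
A weak limit $g$ transforms $A$ into a small $W^{1,2}$ ASD connection in Coulomb gauge, which is smooth. By (18), $g\in W^{1,p}_{\rm loc}$ for all $p$. So $g$ is continuous, and it is smooth off $\Gamma$.

The transition functions between these gauges intertwine smooth connections, so they are smooth. Trivializing the resulting bundle, we obtain a smooth ASD connection $A'=g\cdot A$ on $M$, where $g:M\to U(n)$ is continuous and smooth off $\Gamma$. By (15) and Lemma 8, $A'$ is a caloron of charge $N-\sum a_jd_j$.

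### 4.5. Identifying the holonomy and the sphere

Regard the $\sigma_a$ as holomorphic frames for $A'$. By (13), they satisfy (3) with weights $\alpha$. They are continuous up to $r=0$, with boundary values $g_0\gamma_a$, where $g_0=g|_\Gamma$.

Fix $z$. Let $Z_\lambda$ be the space of holomorphic sections on $\{z\}\times(D\setminus0)$ with norm at most $e^{-\lambda r+o(r)}$. By (3), a section lies in $Z_\lambda$ exactly when, for each $i$, its $i$-th coefficient in $\sigma_a$ has order at least $\lambda-\alpha_i$ at $w=0$. Hence
$$\dim Z_0/Z_\lambda=\#\{i:\alpha_i<\lambda\}\qquad(0<\lambda\le1).$$
The same count applies to the adapted frames that Proposition 7 provides for the actual asymptotic holonomy of $A'$. Therefore $A'\in\mathcal A(c,\alpha)$.

Let $\sigma'$ be an adapted frame for $A'$, with boundary value $\gamma'$. Write $\sigma_a=\sigma'q$. Then $q$ satisfies (10) and is continuous up to the boundary, where $g_0\gamma_a=\gamma'q$. Fix $z$ and factor $\gamma_a=kp$ and $\gamma'=k'p'$. On the circle,
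$$k'^{-1}g_0k=p'qp^{-1}.$$
By $(*)$, both sides are constant. So $g_0$ is a smooth loop, and after a smooth gauge transformation we may assume $g_0=1$. Then $q=\gamma'^{-1}\gamma_a$ lies in $\mathcal P$ for each $z$, so $f_{A'}=f$.

This proves surjectivity. By injectivity, every caloron is gauge equivalent to one constructed here, so the charge formula holds for all calorons. Theorem 1 is proved. ∎

## 5. Continuity and consequences

*Proof of Theorem 2.* The spaces involved are open quotients of metrizable spaces, so it suffices to consider sequences.

Let $(c_j,f_j)\to(c,f)$. Choose convergent lifts on a finite cover. In the frames $\sigma_0$, the model connections converge in $C^\infty_{\rm loc}(Y)$, and the constants in (11), (13), (14) and (17) are uniform in $j$.

Every subsequential limit of the metrics $h_j$ solves $\Lambda F=0$ for $(c,f)$, with $|s|$ bounded by a multiple of the right sides of (1). By Lemma 4, it equals $h$. Thus the forms $A_j$ of §4.4 converge smoothly to $A$ off $\Gamma$.

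By (17), no energy concentrates on $\Gamma$. Uhlenbeck compactness then gives, within any subsequence, smooth representatives $g_j\cdot A_j$ that converge in $C^\infty_{\rm loc}(M)$. By (17) and (18), the $g_j$ subconverge locally uniformly. The limit is therefore a smooth connection related to $A'$ by a continuous gauge transformation, which is smooth by (18). Hence $[A_{c_j,f_j}]\to[A_{c,f}]$.

Conversely, let $A_j\to A$ in $C^\infty_{\rm loc}$, with $c$, $\alpha$ and the charge fixed. Since the $L^2$ norms agree, $F_{A_j}\to F_A$ in $L^2$. So the functions $\mu_j$ have uniformly small tails, both in $L^2$ and pointwise. It follows that $d\operatorname{tr}P_j^k\to d\operatorname{tr}P^k$ in $L^2$. Lemma 6 and the uniform Lipschitz bound give $\operatorname{tr}P_j^k\to\operatorname{tr}P^k$ uniformly.

Hence one $r_0$ works in Proposition 7 for all large $j$. Frame the spectral subbundles by parallel transport for the projected connections along a fixed contraction of the base, starting from convergent frames. The gauges of Step 1 then converge in $C^\infty_{\rm loc}$, and $V_j\to V$ uniformly. By (7) and elliptic regularity, $S_j\to S$ in $C^\infty_{\rm loc}$.

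Identify the extended bundles by $SS_j^{-1}$ for $r\ge r_0+4$ and by the identity for $r\le r_0+3$, interpolating with a cutoff. Their $\bar\partial$-operators then converge smoothly on $U\times\bar D$, after shrinking $U$. The Neumann series of Lemma 5 produce convergent frames. Hence $f_{A_j}\to f_A$. ∎

*Proof of Corollary 3.* Since $\operatorname{tr}F_A=0$, a caloron is gauge equivalent to an $SU(n)$ connection exactly when $\operatorname{tr}\alpha\in\mathbb Z$. A gauge transformation between $SU(n)$ connections has constant determinant, so it can be rescaled to take values in $SU(n)$. Theorems 1 and 2 therefore apply to $SU(n)$.

(i) For $\alpha=0$, we have $Q=N$, $K=U(n)$ and $\mathrm{Fl}_0=\Omega U(n)$. Based holomorphic spheres lie in $\Omega SU(n)$, because the identity component of $\Omega U(1)$ is a complex vector space.

By [A, D1], the following spaces are identified, compatibly with constant changes of framing:

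* based holomorphic spheres of degree $N$ in $\Omega SU(n)$;
* holomorphic $SL_n$-bundles on $\mathbb P^1\times\mathbb P^1$ with $c_2=N$, trivialized on $\{z=\infty\}\cup\{w=\infty\}$;
* framed $SU(n)$ instantons of charge $N$ on $S^4$.

Dividing by $K$ gives the homeomorphism. For $SU(2)$, the instanton moduli space is a connected manifold of dimension $8N-3$ [AHS, T].

(ii) Here $\alpha=(1-a,a)$. A point of $\mathrm{Hol}^*_\alpha$ is a based sphere in $\Omega SU(2)$ together with a line subbundle of $\mathcal E|_{w=0}$ that is standard at $z=\infty$. By the identification in (i), this is a framed parabolic bundle on $\mathbb P^1\times\mathbb P^1$.

Its degrees are $k_0=N$ and $k_1=N-d_1$. Both are nonnegative, being the values of (12) with the weights replaced by $(0,0)$ and $(1,0)$. For each such pair, these bundles form a dense Zariski open subset of the affine Laumon space, which is smooth and connected of complex dimension $2(k_0+k_1)$ [FiR, §§1.1, 2.1]. Since $d_2=-d_1$, Theorem 1(c) gives the stated charge.

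If a noncentral element of $K$ fixes $f$, then by Theorem 1(b) the caloron has a noncentral automorphism. It then splits into $U(1)$ calorons, which are flat. So for $(k_0,k_1)\ne(0,0)$, the circle $K/\text{centre}$ acts freely, and the quotient has dimension $4(k_0+k_1)-1$.

(iii) Fix $f=f_A$, vary $c$, and apply Theorems 1 and 2. ∎
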